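# Information flux in the Richardson cascade from the Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Soap film experiments suggest that large eddies pass information to small ones, and it has been conjectured that information always travels with the cascade. We examine this using the Navier–Stokes equations with thermal noise and a wavenumber cutoff, without closure or scaling hypotheses. For randomly stirred flow we find the exact information flux in the limit of weak thermal noise. It is strictly downscale in the 3D energy and 2D enstrophy cascades, and strictly upscale in the 2D inverse cascade. When energy and randomness enter at different scales, information can run against the energy flux. For steady forcing we prove that the flux per large-scale mode is at most a constant times the sum of the eddy turnover and viscous rates, at any temperature and cutoff. Such a bound was previously known only for a shell model, under Kolmogorov's multiplier hypothesis.

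## I. Introduction

A turbulent cascade is normally recognized by its flux, which is a third moment of the velocity. Richardson's picture [1] suggests something more: the large eddies of one moment are the source of the small eddies of the next. This is a claim about what can be predicted from what, and information theory [2] can make it precise.

Cerbus and Goldburg [3] did so with velocity differences in a soap film. They compared the information that an early large eddy shares with a late small one to the information shared in the opposite order. The difference, $D$, was positive in the enstrophy cascade. They proposed that information follows the cascade in general, including the 2D inverse cascade. Related numerical studies have used shell models [4,5] and isotropic turbulence [6].

The strongest theoretical results are those of Tanogami and Araki. For 3D flow with thermal noise, they showed that the information flux $\dot I_K$ across a wavenumber $K$ is nonnegative when viscosity is negligible at $K$ [7]. Their upper bound diverges as the temperature goes to zero. For a shell model, assuming Kolmogorov's hypothesis on multipliers, they later bounded $\dot I_K$ by the eddy turnover rate, and they conjectured a similar result for the Navier–Stokes equations [8]. The 2D case was posed as an open problem in Ref. [9].

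Here we obtain the exact flux for random stirring, in both dimensions and on both sides of the stirred scales. We give a lower bound that is strictly positive when the viscous and drag terms are small, and we prove the conjectured upper bound in its second-moment form. As in Refs. [7–9], the large and small eddies are the full sets of Fourier modes on the two sides of $K$. We first describe the flow.

The fluid fills a periodic box of side $2\pi$ in $d=2$ or $3$ dimensions and has zero mean velocity. As in fluctuating hydrodynamics, only wavenumbers up to a cutoff $\Lambda$ are kept. Write $\mathbf u=\sum_j u_j\mathbf e_j$, where the $\mathbf e_j$ are the real divergence-free sine and cosine modes, orthonormal under the volume average $(\cdot,\cdot)$. Mode $j$ has wavenumber $k_j$ and obeys

$$
du_j=F_j\,dt+\sqrt{2Q_j}\,dW_j,\qquad F_j=B_j(u)-\gamma_ju_j+f_j. \tag{1}
$$

Here $B_j=-(\mathbf e_j,\mathbf u\cdot\nabla\mathbf u)$, the $W_j$ are independent Wiener processes, $f$ is a steady force, and

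$$
\gamma_j=\nu k_j^2+\alpha,\qquad Q_j=\theta\gamma_j+s_j .
$$

The viscosity is $\nu>0$, the linear drag is $\alpha\ge0$, and $\theta$ is $k_BT$ divided by the mass of the fluid. Random stirring injects power $s_j\ge0$ into mode $j$, which we call stirred if $s_j>0$.

The nonlinearity conserves energy, and in 2D also enstrophy. Since $(\mathbf e_j,\mathbf u\cdot\nabla\mathbf e_j)=0$ and $\mathbf e_j\cdot\nabla\mathbf e_j=0$, it also satisfies

$$
\partial_jB_j=0\quad\text{for every }j,\qquad \partial_j\equiv\partial/\partial u_j. \tag{2}
$$

Hence $\nabla\cdot F=-G$, where $G=\sum_j\gamma_j$.

For $\theta>0$ there is a unique stationary density $p(u)$, smooth and positive, and $\langle\cdot\rangle$ denotes the stationary average. Itô's formula for powers of the energy bounds every moment, uniformly for $\theta\le1$. The density solves

$$
\sum_jQ_j\partial_j^2p-F\cdot\nabla p+Gp=0. \tag{3}
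$$

Rescaled to a ball of radius $(1+|u|)^{-2}$ around $u$, this equation has uniformly bounded smooth coefficients. The Harnack inequality and interior Schauder estimates [10] then give $|\nabla^np|\le C_n(1+|u|)^{2n}p$. Thus $\ln p$ and all its derivatives grow at most polynomially, which justifies the integrations by parts and Itô expansions below.

The mean energy flux toward small scales is

$$
\Pi_K=\sum_{k_j>K}\langle u_jB_j\rangle=-\sum_{k_j\le K}\langle u_jB_j\rangle,\qquad
\langle u_jB_j\rangle=\gamma_j\langle u_j^2\rangle-f_j\langle u_j\rangle-Q_j. \tag{4}
$$

The 2D enstrophy flux is the same sum with weights $k_j^2$.

Let us turn to information. Let $X_t$ be the modes with $k_j\le K$, whose number is $N_K$, and let $Y_t$ be the rest. Both sets are assumed nonempty. With $H$ the differential entropy in nats and $I$ the mutual information, the statistic of Ref. [3] at lag $\tau$ becomes

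$$
D(K,\tau)=I(X_0;Y_\tau)-I(X_\tau;Y_0)=H(X_\tau|Y_0)-H(X_0|Y_\tau).
$$

Define

$$
\sigma_j=\partial_j\ln p,\qquad J_j=\langle\sigma_j^2\rangle=-\langle\partial_j\sigma_j\rangle,\qquad a_j=Q_jJ_j .
$$

The Fisher information $J_j$ measures how sharply mode $j$ is determined by all the others. Integration by parts and Eq. (2) give

$$
\langle F_j\sigma_j+Q_j\partial_j\sigma_j\rangle=\gamma_j-a_j. \tag{5}
$$

The sum of the left side over $j$ is the mean rate of change of $\ln p(u)$, which is zero. Therefore

$$
\sum_ja_j=G. \tag{6}
$$

This sum rule is known [11,12]. We will use it together with the balance law

$$
D(K,\tau)=2\tau\dot I_K+O(\tau^2),\qquad
\dot I_K=\sum_{k_j\le K}(a_j-\gamma_j)=\sum_{k_j>K}(\gamma_j-a_j). \tag{7}
$$

The quantity $\dot I_K$ is the learning rate of stochastic thermodynamics [13,14], and it is the flux studied in Refs. [7–9]. Equation (7) is the standard formula for that rate, simplified by Eq. (2). We derive it for completeness.

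By stationarity, $D=H(X_\tau,Y_0)-H(X_0,Y_\tau)$. It suffices to prove

$$
H(X_\tau,Y_0)=H(X_0,Y_0)+\tau\sum_{k_j\le K}(a_j-\gamma_j)+O(\tau^2), \tag{8}
$$

since the same argument applies with $X$ and $Y$ exchanged. Gibbs' inequality gives $H(X_\tau,Y_0)\le-\langle\ln p(X_\tau,Y_0)\rangle$. Itô's formula and Eq. (5) turn this into the upper bound in Eq. (8).

For the lower bound, the chain rule gives

$$
H(X_\tau,Y_0)-H(X_0,Y_0)=H(X_\tau|X_0,Y_0)-H(X_0|X_\tau,Y_0).
$$

Put $\Delta=X_\tau-X_0$ and $b_j=F_j-2Q_j\sigma_j$. With sums over $k_j\le K$, let $\|v\|^2=\sum v_j^2/Q_j$ and $C_\tau=\frac12\sum\ln(4\pi Q_j\tau)$. Comparison with Gaussians of variance $2Q_j\tau$ yields

$$
\begin{aligned}
H(X_\tau|X_0,Y_0)&=C_\tau+\frac{\langle\|\Delta-\tau F(X_0,Y_0)\|^2\rangle}{4\tau}-O(\tau^2),\\
H(X_0|X_\tau,Y_0)&\le C_\tau+\frac{\langle\|\Delta-\tau b(X_\tau,Y_0)\|^2\rangle}{4\tau}.
\end{aligned}
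$$

The remainder in the first line is a relative entropy. By Girsanov's theorem it is at most $\frac14\int_0^\tau\langle\|F(u(t))-F(u(0))\|^2\rangle dt=O(\tau^2)$. The second line is again Gibbs' inequality. By Itô's formula, the difference of the right sides is

$$
\tau\sum_{k_j\le K}\Big\langle\partial_jb_j-\frac{(b_j-F_j)^2}{4Q_j}\Big\rangle+O(\tau^2)
=\tau\sum_{k_j\le K}(a_j-\gamma_j)+O(\tau^2).
$$

This proves Eq. (7). Note that $a_j$ cannot be discarded just because the noise is weak, since Eq. (6) holds however weak it is. The problem is to find which modes carry the $a_j$. For random stirring this can be done exactly.

**Result 1.** *Fix $\nu,\alpha,\Lambda,f$ and the $s_j$. Suppose the stirred modes include all those with $m\le k_j\le m+2$, for some integer $m\ge1$ with $m+2\le\Lambda$. Then*

$$
\lim_{\theta\to0}\dot I_K=
\begin{cases}
\displaystyle +\sum_{k_j>K}\gamma_j & \text{if no mode with }k_j>K\text{ is stirred},\\[3mm]
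\displaystyle -\sum_{k_j\le K}\gamma_j & \text{if no mode with }k_j\le K\text{ is stirred}.
\end{cases} \tag{9}
$$

*If $f$ also vanishes on the unstirred side, then for small $\theta$ the energy flux, and in 2D the enstrophy flux, has the same strict sign as $\dot I_K$.*

*Proof.* By the moment bounds, every sequence $\theta\to0$ has a subsequence along which the stationary laws converge weakly, together with their moments. The limit solves Eq. (3) with $Q_j=s_j$ in the sense of distributions.

We first show that the limit has a smooth density $p_0$, using the bracket method of Refs. [15,16]. The double Lie bracket of $F$ with two constant vector fields is constant: it is the symmetric bilinear form associated with $B$, evaluated on those fields. By Hörmander's theorem [17], it suffices that the stirred modes generate all modes under this form.

Work with complex modes, and call a wavevector reached if all its polarizations are generated. The modes $\mathbf ve^{i\mathbf q\cdot\mathbf x}$ and $\mathbf v'e^{i\mathbf q'\cdot\mathbf x}$ generate the part of

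$$
(\mathbf v\cdot\mathbf q')\mathbf v'+(\mathbf v'\cdot\mathbf q)\mathbf v
$$

transverse to $\mathbf k=\mathbf q+\mathbf q'$. Suppose $\mathbf q,\mathbf q'$ are reached, not parallel, and of unequal length, and let $\mathbf n$ be the unit normal to their plane. For $\mathbf v=\mathbf n\times\mathbf q$ and $\mathbf v'=\mathbf n\times\mathbf q'$, the scalar product of the displayed vector with $\mathbf n\times\mathbf k$ is

$$
\mathbf n\cdot(\mathbf q\times\mathbf q')\,(q'^2-q^2)\ne0 .
$$

In 3D, replacing $\mathbf v$ by $\mathbf n$ gives a nonzero multiple of $\mathbf n$. So $\mathbf k$ is reached, provided $k\le\Lambda$.

Given $0<k\le2$, choose $\mathbf q$ of length $m$ along a coordinate axis not parallel to $\mathbf k$, with $\mathbf q\cdot\mathbf k\ge0$. Then $m<|\mathbf k+\mathbf q|\le m+2$, so the stirred pair $-\mathbf q$, $\mathbf k+\mathbf q$ reaches $\mathbf k$.

For $k>2$ we use induction on the length. If $\mathbf k$ is not on an axis, take a unit lattice vector $\mathbf q$ with $\mathbf q\cdot\mathbf k>0$. If it is on an axis, say $\mathbf k=(n,0)$ with $n\ge3$, take $\mathbf q=(1,1)$, with third components zero in 3D. In either case $\mathbf q$ and $\mathbf k-\mathbf q$ are shorter than $\mathbf k$, not parallel, and unequal in length. All modes are therefore reached.

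Next we show that the stirred modes of $p_0$ exhaust the sum rule. This is the identity of Ref. [12], which we prove without assuming positivity or uniqueness of $p_0$. Take a smooth $\eta$ with compact support in $(0,\infty)$ and $0\le\eta\le1$. Define $\Phi$ by $z\Phi''(z)=\eta(z)$ and $\Phi(0)=\Phi'(0)=0$. Then $0\le\Phi(z)\le Cz$ and $z\Phi'-\Phi=\int_0^z\eta$. Multiplying Eq. (3) by $\Phi'(p_0)$ gives

$$
\sum_js_j\eta(p_0)\frac{(\partial_jp_0)^2}{p_0}
=G\int_0^{p_0}\!\eta+\sum_js_j\partial_j^2\Phi(p_0)-\nabla\cdot\big(F\Phi(p_0)\big).
$$

Integrate against smooth cutoffs on expanding balls. The last two terms drop out because $\int(1+|F|)p_0<\infty$. Letting $\eta$ increase to $1$, we obtain

$$
\sum_js_j\int_{p_0>0}\frac{(\partial_jp_0)^2}{p_0}=G. \tag{10}
$$

Finally we compare $p$ with $p_0$. For any smooth compactly supported $\phi$, the inequality $\langle(\sigma_j+\phi)^2\rangle\ge0$ gives $J_j\ge\langle2\partial_j\phi-\phi^2\rangle$. Choose $\phi=-\chi\,\partial_j\ln p_0$, where $0\le\chi\le1$ is smooth with compact support in $\{p_0>0\}$. Along the subsequence,

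$$
\liminf J_j\ge\int(2\chi-\chi^2)\frac{(\partial_jp_0)^2}{p_0}.
$$

Let $\chi$ increase to $1$. By Eq. (10), the sum of $a_j$ over the stirred modes has lower limit at least $G$. By Eq. (6), $a_j\to0$ for every unstirred mode. The original sequence was arbitrary, so Eq. (7) gives Eq. (9).

Every limit law has a density, so each $\langle u_j^2\rangle$ stays bounded away from zero. For an unstirred mode with $f_j=0$, Eq. (4) gives $\langle u_jB_j\rangle=\gamma_j(\langle u_j^2\rangle-\theta)$, which is positive for small $\theta$. This fixes the signs of the fluxes. ∎

The 3D energy cascade and the 2D enstrophy cascade lie above the stirred band, and the 2D inverse cascade lies below it. Result 1 thus confirms the proposal of Ref. [3] for all three. In the inverse cascade the limiting upscale flux is $\alpha N_K+\nu\sum_{k_j\le K}k_j^2$, whatever the cutoff or the strength of the stirring.

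Equation (9) also shows where the proposal fails. Information moves away from the source of randomness, which need not be the source of energy. Let $f$ be supported on $k_j\le K$, and suppose that $\Pi_K>0$ for every invariant measure of the noise-free flow. Add weak stirring in a band above $K$. As both noises vanish, the stationary laws accumulate at invariant measures of the noise-free flow, so $\Pi_K$ stays positive. Yet Eq. (9) applies at every nonzero stirring strength. For weak enough stirring, and then small enough $\theta$,

$$
\Pi_K>0>\dot I_K. \tag{11}
$$

Such forces exist at every viscosity and amplitude. In 2D, take $K=\sqrt2$ and $\Lambda\ge4$, and let $f$ have components on both shells $k=1$ and $k=\sqrt2$. If an invariant measure had $\Pi_K=0$, then by Eq. (4) its trajectories would never leave these shells. The nonlinearity would have to vanish at $(\pm2,\pm1)$ and $(\pm1,\pm2)$. Each of these wavevectors is fed by a single pair of modes, one from each shell, and every such pair occurs up to complex conjugation. So only one shell could be occupied at a time. But then $B=0$, and $u_j$ relaxes to $f_j/\gamma_j$, which occupies both shells. This is a contradiction.

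Equation (9) has a counterpart at any finite lag. Set $\theta=0$, and stir all modes with $k_j\le K$, including a band as above, and no others. Let $\mathcal X$ be the record of $X_t$ over $0\le t\le\tau$. In a stationary state $u(0)$ has a density, as shown above. By Girsanov's theorem, $Y_0$ then has a conditional density given $\mathcal X$. Once $\mathcal X$ is fixed, $Y_t$ solves an ordinary differential equation with constant divergence $-\sum_{k_j>K}\gamma_j$. A change of variables gives, almost surely and for every $\tau$,

$$
\ln p(Y_\tau|\mathcal X)-\ln p(Y_0|\mathcal X)=\tau\sum_{k_j>K}\gamma_j ,
$$

where each $p$ is the conditional density of the variable shown. Given the large eddies, the late small eddies are more certain than the early ones by exactly this amount. Exchanging $X$ and $Y$ gives the statement for the inverse cascade.

So far $\theta$ has been sent to zero at fixed cutoff. The next two results hold at every temperature and cutoff.

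**Result 2.** *Let $V_j$ be the variance of $u_j$. Then*

$$
\dot I_K\ge\sum_{k_j\le K}\Big(\frac{Q_j}{V_j}-\gamma_j\Big). \tag{12}
$$

*In particular, if $n$ modes with $k_j\le K$ share a stirring power $\epsilon$ equally and hold mean energy $E_s$, then*

$$
\dot I_K\ge\frac{n\epsilon}{2E_s}-N_K(\nu K^2+\alpha). \tag{13}
$$

*Proof.* Since $\langle(u_j-\langle u_j\rangle)\sigma_j\rangle=-1$, the Cauchy–Schwarz inequality gives the Cramér–Rao bound $J_j\ge1/V_j$. Inserting it in Eq. (7) gives Eq. (12). On the $n$ stirred modes, $\sum1/V_j\ge n^2/\sum V_j\ge n^2/(2E_s)$, which gives Eq. (13). ∎

Related inequalities between learning rates and Fisher information appear in Ref. [18]. Suppose that $\alpha=0$ and that $E_s$ stays bounded as $\nu\to0$, as is expected in 3D. In this limit, at fixed $K$, Eq. (13) replaces the bound $\dot I_K\ge0$ of Ref. [7] by a positive multiple of the large-eddy turnover rate.

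We now consider steady forcing with only thermal noise, the setting of Refs. [7,8]. The turnover rate at $K$ is measured by the rms coarse-grained velocity gradient $\Sigma_K$, defined by

$$
\Sigma_K^2=\sum_j\min(k_j,K)^2\langle u_j^2\rangle .
$$

Let $S_2(r)$ be the mean square velocity difference at separation $r$, averaged over position and direction. The directional average of $1-\cos(\mathbf k\cdot\mathbf r)$ lies between constant multiples of $\min(kr,1)^2$. Hence $\Sigma_K$ lies between constant multiples of $K\sqrt{S_2(1/K)}$.

**Result 3.** *Let $\alpha=0$ and all $s_j=0$. For every steady force, every $\nu>0$ and $\theta>0$, and every cutoff,*

$$
-\nu K^2N_K\le\dot I_K\le\sqrt{N_KN_{2K}}\left(\frac{3}{\sqrt2}\,\Sigma_K+\frac12\nu K^2\right). \tag{14}
$$

*Proof.* The lower bound follows from $a_j\ge0$. For the upper bound we use a Bochner-type identity, as in Refs. [19,20], with weights chosen to cancel the sweeping by larger eddies.

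The time-reversed generator is

$$
\tilde{\mathcal L}=\sum_iQ_i(\partial_i^2+2\sigma_i\partial_i)-F\cdot\nabla ,
$$

and stationarity gives $\langle\tilde{\mathcal L}\phi\rangle=0$. Divide Eq. (3) by $p$ and apply $\partial_j$. With $L_{ij}=\partial_jB_i$, the result is

$$
\tilde{\mathcal L}\sigma_j=\sum_i\sigma_iL_{ij}-\gamma_j\sigma_j .
$$

Use this in $\langle\tilde{\mathcal L}\sigma_j^2\rangle=0$, and integrate the term $\langle\sigma_i\sigma_jL_{ij}\rangle$ by parts in $u_i$. Since $\partial_iL_{ij}=0$ by Eq. (2), we find

$$
\sum_iQ_i\langle(\partial_i\sigma_j)^2\rangle=\gamma_jJ_j+\sum_i\langle L_{ij}\,\partial_i\sigma_j\rangle. \tag{15}
$$

Choose weights $c_j\ge0$, and define the symmetric matrices

$$
Z_{ij}=\sqrt{Q_iQ_j}\,\partial_i\sigma_j,\qquad
R_{ij}=c_j\frac{k_j}{k_i}L_{ij}+c_i\frac{k_i}{k_j}L_{ji}.
$$

Multiply Eq. (15) by $c_jQ_j$ and sum over $j$. Because $Q_j=\theta\nu k_j^2$, this gives

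$$
\frac12\sum_{i,j}(c_i+c_j)\langle Z_{ij}^2\rangle=\sum_jc_j\gamma_ja_j+\frac12\sum_{i,j}\langle Z_{ij}R_{ij}\rangle .
$$

On the diagonal, $R_{jj}=0$ and $\langle Z_{jj}^2\rangle\ge\langle Z_{jj}\rangle^2=a_j^2$. Off the diagonal, we use $ZR-cZ^2\le R^2/(4c)$. Therefore

$$
\sum_jc_j\,a_j(a_j-\gamma_j)\le\frac18\sum_{i,j}\frac{\langle R_{ij}^2\rangle}{c_i+c_j}, \tag{16}
$$

where terms with $c_i=c_j=0$ are omitted. The right side involves only second moments of the velocity.

Now take

$$
g(k)=\max\{0,\min(k,2K-k)\},\qquad g_j=g(k_j),\qquad c_j=g_j^2/k_j^2 .
$$

Then $c_j=1$ for $k_j\le K$ and $c_j=0$ for $k_j\ge2K$. Also $0\le g\le K$ and $|g(k)-g(q)|\le|k-q|$.

Split $L=A+M$ into advection and stretching,

$$
A_{ij}=-(\mathbf e_i,\mathbf u\cdot\nabla\mathbf e_j),\qquad M_{ij}=-(\mathbf e_i,\mathbf e_j\cdot\nabla\mathbf u).
$$

Since $A$ is antisymmetric, it contributes $A_{ij}(g_j^2-g_i^2)/(k_ik_j)$ to $R_{ij}$. We also have

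$$
\frac{g_i+g_j}{k_ik_j}=\frac{\sqrt{c_i}}{k_j}+\frac{\sqrt{c_j}}{k_i}\le\frac{\sqrt{2(c_i+c_j)}}{\min(k_i,k_j)} .
$$

It follows that

$$
\frac{|R_{ij}|}{\sqrt{c_i+c_j}}\le\frac{\sqrt2\,|g_i-g_j|}{\min(k_i,k_j)}|A_{ij}|+\frac{g_j}{k_i}|M_{ij}|+\frac{g_i}{k_j}|M_{ji}|. \tag{17}
$$

The weights here depend only on wavenumber, so the sum of squares of each term can be computed in the complex Fourier basis. Consider the block that takes wavevector $\mathbf q$ to $\mathbf k$. Put $\boldsymbol\kappa=\mathbf k-\mathbf q$, and let $P_{\mathbf k}$ be the projection transverse to $\mathbf k$. On a polarization $\mathbf v\perp\mathbf q$,

$$
A\mathbf v=-i(\hat{\mathbf u}_{\boldsymbol\kappa}\cdot\mathbf q)P_{\mathbf k}\mathbf v,\qquad
M\mathbf v=-i(\mathbf v\cdot\boldsymbol\kappa)P_{\mathbf k}\hat{\mathbf u}_{\boldsymbol\kappa}.
$$

Incompressibility gives $\hat{\mathbf u}_{\boldsymbol\kappa}\cdot\mathbf q=\hat{\mathbf u}_{\boldsymbol\kappa}\cdot\mathbf k$ and $\mathbf v\cdot\boldsymbol\kappa=\mathbf v\cdot\mathbf k$. The squared Hilbert–Schmidt norms of the two blocks are thus at most

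$$
(d-1)\min(k,q)^2|\hat{\mathbf u}_{\boldsymbol\kappa}|^2\quad\text{and}\quad\min(k,\kappa)^2|\hat{\mathbf u}_{\boldsymbol\kappa}|^2 ,
$$

respectively.

For the first term of Eq. (17), we have $|g(k)-g(q)|\le\min(\kappa,K)$. At fixed $\boldsymbol\kappa$, this difference is nonzero for at most $2N_{2K}/(d-1)$ wavevectors $\mathbf q$. By Parseval's identity, the mean sum of squares of the first term is at most $4N_{2K}\Sigma_K^2$.

For the second term, $g(q)\le K$ and $g(q)\le q\le2\max(k,\kappa)$. Hence

$$
\frac{g(q)\min(k,\kappa)}{k}\le2\min(\kappa,K).
$$

At most $N_{2K}$ wavevectors $\mathbf q$ contribute, so the mean sum of squares is again at most $4N_{2K}\Sigma_K^2$. The third term is the transpose of the second.

By the triangle inequality, the right side of Eq. (16) is at most $\frac{36}{8}N_{2K}\Sigma_K^2$. On the left we write $a(a-\gamma)=(a-\gamma/2)^2-\gamma^2/4$ and use $c_j\gamma_j^2=\nu^2k_j^2g_j^2\le\nu^2K^4$. This gives

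$$
\sum_{k_j\le K}\Big(a_j-\frac{\gamma_j}{2}\Big)^2\le N_{2K}\Big(\frac92\Sigma_K^2+\frac14\nu^2K^4\Big).
$$

The Cauchy–Schwarz inequality and Eq. (7) complete the proof. ∎

In an inertial range $\nu K^2\ll\Sigma_K$, and Eq. (14) reads

$$
\frac{\dot I_K}{N_K}\le C\,K\sqrt{S_2(1/K)} ,
$$

with $C$ an absolute constant. On average, then, a large-scale mode exports at most a few nats per turnover time. This is the Navier–Stokes form of the second-moment bound of Ref. [8], obtained without the multiplier hypothesis. The factor $N_K$ makes it extensive in the volume.

For a Kolmogorov spectrum with dissipation rate $\epsilon$, the bound per mode is of order $\epsilon^{1/3}K^{2/3}$. It is smaller than the earlier Navier–Stokes bound $\dot I_K\le\epsilon/\theta$ [7] by a factor of order $N_K\theta/S_2(1/K)$, the ratio of thermal to turbulent energy at that scale.

These results also limit what can be concluded from information transfer. The flux in Eq. (9) depends on the damping rates and not on the stirring power, so $\dot I_K$ is not a universal function of $\epsilon$ and $K$. Equation (9) also holds at low Reynolds number, where there is no inertial range. A nonzero flux alone therefore cannot establish the intermittency that Ref. [3] inferred from it.

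Several questions remain. We have not treated the two binned velocity differences used in the experiment, and we have not proved that a constant-flux inertial range exists. The limit in Result 1 is not claimed to be uniform in the cutoff. For steady forcing with only thermal noise, we do not know whether turbulence attains the upper bound in Eq. (14), or what sign the flux has at finite viscosity.

In summary, the information flux of a randomly stirred fluid can be calculated exactly when thermal noise is weak. It follows the cascade, direct or inverse, when the stirring supplies both the energy and the randomness, and it can oppose the energy flux otherwise. Under steady forcing with thermal noise, its inertial-range value per mode is bounded by the eddy turnover rate.
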